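\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\def\ot{\otimes}
\def\K{{\mathbb K}}
\def\Tr{{\rm Tr}}
\def\End{{\rm End}}
\def\ev{{\rm ev}}
\def\om{\omega}
\def\la{\lambda}
\def\LL{{\cal L}}
\def\g{{\mathfrak g}}
\def\swv{{\rm SW}(V_{(m|n)})}
\def\Proof{\noindent{\bf Proof.\ }}
\def\Qed{\hfill\rule{6.5pt}{6.5pt}\medskip}

\begin{document}

\title{A short route to the representation theory of the modified
Reflection Equation Algebra of $GL(m|n)$ type}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $R$ be a skew-invertible Hecke symmetry of bi-rank $(m|n)$ on a
space $V$. Gurevich, Pyatov and Saponov computed the quantum dimensions
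in the category generated by $V$ and $V^*$, and proved that the modified
Reflection Equation Algebra is a braided bialgebra acting on all objects
of this category. We give a short proof of these results. The quantum
dimension of $V$ is found by evaluating one identity of rational
functions at infinity, without Young diagrams or Koszul complexes. The
defining relation of the algebra is obtained as the naturality of one
family of operators. The involutive case $q=1$ is included throughout.
\end{abstract}

{\bf AMS Mathematics Subject Classification, 2020:} 16T25, 17B37, 81R50

\section{Introduction}

The modified Reflection Equation Algebra (mREA) is to a Hecke symmetry
what the enveloping algebra $U(gl(m|n))$ is to the super-flip. Its
representation theory for a symmetry of arbitrary bi-rank was founded by
D.~Gurevich, P.~Pyatov and P.~Saponov \cite{GPS}. The aim of this paper is
to obtain their main result by simpler means.

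Let $V\ne0$ be a finite dimensional space over $\K={\mathbb C}$ or
${\mathbb R}$, with a basis $\{x_i\}$ and the dual basis $\{x^i\}$ of $V^*$.
An operator $R(x_i\ot x_j)=x_k\ot x_l\,R^{kl}_{ij}$ (repeated indices are
summed over) is a {\em Hecke symmetry} if
\begin{equation}
R_{12}R_{23}R_{12}=R_{23}R_{12}R_{23},\qquad R^2=I+\om R,\qquad
\om:=q-q^{-1}.
\label{Hec}
\end{equation}
As in \cite{GPS}, the nonzero number $q$ is either $1$ or not a root of
unity. Thus $k_q:=q^{k-1}+q^{k-3}+\dots+q^{1-k}\ne0$ for $k\ge1$. We put
$0_q=0$ and $(-k)_q=-k_q$. The symmetry is {\em skew-invertible} if for
some $\Psi\in\End(V^{\ot2})$
\begin{equation}
\Tr_{(2)}R_{12}\Psi_{23}=P_{13}=\Tr_{(2)}\Psi_{12}R_{23},
\label{psi}
\end{equation}
where $P$ is the flip. One then sets $B=\Tr_{(1)}\Psi$ and
$C=\Tr_{(2)}\Psi$. The symmetry has {\em bi-rank} $(m|n)$ if the
Hilbert--Poincar\'e series $P_-(t)$ of the algebra
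$\Lambda_-(V)=T(V)/\langle{\rm Im}(R+q^{-1}I)\rangle$ is a ratio of coprime
polynomials of degrees $m$ and $n$. (Every Hecke symmetry has a bi-rank
\cite{H1,Da}.)

The mREA $\LL$ is the unital algebra generated by the entries of a matrix
$L=\|l_i^j\|$ with the relations
\begin{equation}
\bar R_{12}L_1\bar R_{12}L_1-L_1\bar R_{12}L_1\bar R_{12}
=\bar R_{12}L_1-L_1\bar R_{12}.
\label{mREA}
\end{equation}
Here lower indices label rows and $\bar R_{ij}^{\;kl}=R^{kl}_{ij}$. A factor
$\hbar\ne0$ on the right can be restored by rescaling $L$. Finally, the
Schur--Weyl category $\swv$, recalled in Section \ref{sec:cat}, is
generated by $V$ and $V^*$ and contains all the spaces $V_\la\ot V_\mu^*$.
Identify $l_i^j$ with $x_i\ot x^j\in\g:=V\ot V^*$. A representation of
$\LL$ in an object $U$ is {\em equivariant} if the action $\g\ot U\to U$
(equivalently, by duality, the map $\g\to\End(U)$) is a morphism of the
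category.

We collect the results of \cite{GPS} in question into one statement.

\begin{theorem}
\label{main}
Let $R$ be a skew-invertible Hecke symmetry of bi-rank $(m|n)$.
\begin{enumerate}
\item[\rm1.] The symmetry $R$ extends to a braiding which makes $\swv$ a
rigid quasitensor category, and
\[
\Tr\,B=\Tr\,C=q^{n-m}(m-n)_q,\qquad BC=CB=q^{2(n-m)}I.
\]
\item[\rm2.] The algebra $\LL$ is a braided bialgebra with
\begin{equation}
\Delta(l_i^j)=l_i^j\ot1+1\ot l_i^j-\om\,l_i^k\ot l_k^j,\qquad
\varepsilon(l_i^j)=0.
\label{copr}
\end{equation}
By means of $\Delta$, the tensor product of any two equivariant modules
is an equivariant module.
\item[\rm3.] All objects of $\swv$ carry equivariant representations of
$\LL$, which are compatible with this tensor product and are intertwined
by all morphisms. On $V$ and $V^*$ they read
\begin{equation}
l_i^j\triangleright x_k=B^j_k\,x_i,\qquad
l_i^j\triangleright x^k=-x^s\,R^{kj}_{si}.
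\label{basic}
\end{equation}
\end{enumerate}
\end{theorem}

The hard point is the value of $\Tr\,C$, since it ties a quantum dimension
to the ordinary dimensions of infinitely many spaces. It was stated as a
conjecture in \cite{H2}, and we know of two proofs. Both rest on the hook
theorem of \cite{H1}, which says that $V_\la\ne0$ iff $\la_{m+1}\le n$.
Ph\`ung H\^o Hai \cite[Theorem 1]{H3} combines it with the
Littlewood--Richardson rule and a homotopy formula in the Koszul complex.
The Appendix of \cite{GPS} combines it with a computation of the traces of
a Jucys--Murphy element and of its square, and ends with a division
by $\om^2$.

Our proof of this formula uses no representation theory. The
{\em ordinary} partial traces of the antisymmetrizers satisfy a linear
recurrence, and skew-invertibility says that the operator driving this
recurrence is invertible. Therefore its generating function can be
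evaluated at $t=\infty$, and the result is the formula. We have not found
this argument in the literature, but it has close relatives. For $n=0$ the
expression of $B$ and $C$ by partial traces of the top antisymmetrizer is
well known (cf.\ \cite{G,IOP}). Our identity (\ref{key}) is a form of
Ram's formula \cite{Ra} for Hecke algebra characters at Coxeter elements,
and such characters of unitary $R$-matrices are computed by partial traces
in \cite{CL}.

In Claims 2 and 3 the underlying ideas are known. For $q\ne1$ the matrix
$I-\om L$ generates Majid's braided matrices, which have the matrix
coproduct and act by double braidings \cite{M}. For the link with
Jucys--Murphy elements see \cite{Mo,S}. This change of generators, by
which the coproduct is verified in \cite{GPS}, is lost at $q=1$. We arrange
the argument so that nothing is divided by $\om$. The result is one
construction for all $q$ and all objects, which replaces the separate
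treatment of $V_\la$ (taken in \cite{GPS} from earlier papers), of $V_\mu^*$
and of their products. The other topics of \cite{GPS} (deformation
properties, the adjoint example, $sl$-reduction and Poisson structures)
are not considered here.

Section \ref{sec:tech} recalls the antisymmetrizers, and Section
\ref{sec:tr} proves the trace formula. In Section \ref{sec:cat} we
construct the category, which completes Claim 1, and deduce the quantum
dimensions of the spaces $V_\la$. The representations are constructed in
Section \ref{sec:rep} and the coproduct in Section \ref{sec:bi}.

\section{Preliminaries on $R$-antisymmetrizers}
\label{sec:tech}

Everything in this Section is standard (cf.\ \cite{G}). Clearly
$\Tr\,B=\Tr\,C$, and taking one more trace in (\ref{psi}) gives
\begin{equation}
\Tr_{(1)}(B_1R_{12})=I,\qquad \Tr_{(2)}(C_2R_{12})=I.
\label{trR}
\end{equation}

Write $R_i=R_{i\,i+1}$. For a permutation $w$ of length $\ell(w)$ let $R_w$
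be the product of the $R_i$ along a reduced expression of $w$. Put $A_0=1$
and
\[
A_k=\frac{q^{k(k-1)/2}}{1_q2_q\cdots k_q}
\sum_{w\in{\mathfrak S}_k}(-q)^{-\ell(w)}R_w\in\End(V^{\ot k}).
\]
Grouping the terms in pairs that differ by a factor $R_i$, we get
$A_kR_i=R_iA_k=-q^{-1}A_k$ for $i<k$. Grouping them by cosets of
${\mathfrak S}_{k-1}$, we get
\begin{equation}
k_qA_k=q^{k-1}A_{k-1}\sum_{j=0}^{k-1}(-q)^{-j}R_{k-1}R_{k-2}\cdots R_{k-j}.
\label{coset}
\end{equation}
By induction, the expression for $A_k$ becomes $1$ when all $R_i$ are
replaced by $-q^{-1}$. Hence $A_kA_{k-1}=A_k$, and $A_k$ is a projector
with kernel $\sum_i{\rm Im}(R_i+q^{-1}I)$. In particular,
\begin{equation}
P_-(t)=\sum_{k\ge0}a_kt^k,\qquad a_k:=\Tr\,A_k.
\label{HP}
\end{equation}
Multiplying (\ref{coset}) by $A_{k-1}$ on the right, we obtain for $k\ge2$
\begin{equation}
k_qA_k=q^{k-1}A_{k-1}-(k-1)_q\,A_{k-1}R_{k-1}A_{k-1}.
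\label{rec}
\end{equation}

\section{The bi-rank and the trace formula}
\label{sec:tr}

\begin{proposition}
\label{pro:tr}
One has $\Tr\,B=\Tr\,C=q^{n-m}(m-n)_q$. Consequently,
\begin{equation}
\nu:=1-\om\,\Tr\,C=q^{2(n-m)}.
\label{nu}
\end{equation}
\end{proposition}

\Proof Define a linear operator $\Phi$ on $\End(V)$ by
$\Phi(X)=\Tr_{(1)}(X_1R_{12})$. By (\ref{psi}) it is invertible, with the
inverse $X\mapsto\Tr_{(1)}(X_1\Psi_{12})$. In particular, $\Phi^{-1}(I)=B$.

Put $Y_0=0$ and $Y_k=k_q\Tr_{(1\dots k-1)}A_k\in\End(V)$, so that $Y_1=I$
and $\Tr\,Y_k=k_qa_k$. Apply $\Tr_{(1\dots k-1)}$ to (\ref{rec}). The
projector $A_{k-1}$ acts only in the traced spaces, so its two copies in
the last term merge into one by cyclicity. We get
\[
Y_k+\Phi(Y_{k-1})=q^{k-1}a_{k-1}\,I,\qquad k\ge1,
\]
that is, $(1+t\Phi)\sum_kY_kt^k=t\,P_-(qt)\,I$. Solving for the series and
taking the trace, we find
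\begin{equation}
\Tr\bigl((t^{-1}+\Phi)^{-1}(I)\bigr)
=\frac{\sum_kk_qa_kt^k}{P_-(qt)}
=\begin{cases}
\dfrac1\om\left(1-\dfrac{P_-(q^{-1}t)}{P_-(qt)}\right),&q\ne1,\\[4mm]
\dfrac{t\,P_-'(t)}{P_-(t)},&q=1.
\end{cases}
\label{key}
\end{equation}
This is an identity of rational functions of $t$. Evaluate it at
$t=\infty$. The left hand side gives $\Tr\,\Phi^{-1}(I)=\Tr\,B$. The leading
term of $P_-(t)$ at infinity is a nonzero multiple of $t^{m-n}$, so the
right hand side gives $(1-q^{2(n-m)})/\om$ if $q\ne1$ and $m-n$ if $q=1$.
In both cases this is $q^{n-m}(m-n)_q$. \Qed

\section{The category $\swv$ and its quantum dimensions}
\label{sec:cat}

The extension of $R$ to the dual space goes back to V.~Lyubashenko
\cite{L}. We include a proof for completeness.

Write $W=V^*$. A {\em word} is a tensor product of copies of the
{\em letters} $V$ and $W$, the empty word being $\K$. Identity maps are
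denoted by $1$. Let
\[
\ev:V\ot W\to\K,\quad \ev(x_i\ot x^j)=\delta_i^j,\qquad\quad
\pi:\K\to W\ot V,\quad\pi(1)=x^i\ot x_i.
\]
A map $g:V\ot Z\to Z\ot V$ has {\em components} $g_i^j\in\End(Z)$, and the
same components define a map $g^\sharp:Z\ot W\to W\ot Z$:
\[
g(x_i\ot z)=g_i^j(z)\ot x_j,\qquad g^\sharp(z\ot x^j)=x^i\ot g_i^j(z).
\]
Each of these two maps is expressed through the other:
\begin{equation}
g^\sharp=(1\ot\ev)(1\ot g\ot1)(\pi\ot1),\qquad
g=(\ev\ot1)(1\ot g^\sharp\ot1)(1\ot\pi).
\label{mate}
\end{equation}
Condition (\ref{psi}) says that $R^\sharp$ has the inverse
$x^j\ot x_i\mapsto x_k\ot x^l\,\Psi^{kj}_{li}$. The braidings of
\cite{GPS} are
\begin{equation}
c_{V,V}=R,\qquad c_{W,V}=(R^\sharp)^{-1},\qquad c_{V,W}=(R^{-1})^\sharp,
\qquad c_{W,W}=S:=R^{\sharp\sharp}.
\label{ext}
\end{equation}
Here $S(x^i\ot x^j)=x^k\ot x^l\,R^{ji}_{lk}$ is the transpose of $R$, so it
also satisfies (\ref{Hec}). We extend $c$ to words by the rules
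\[
c_{X\ot Y,Z}=(c_{X,Z}\ot1)(1\ot c_{Y,Z}),\qquad
c_{Z,X\ot Y}=(1\ot c_{Z,Y})(c_{Z,X}\ot1).
\]
We also put $\ev'=\ev\,c_{W,V}$ and $\pi'=c_{W,V}\,\pi$. Explicitly,
\[
\ev'(x^j\ot x_i)=B_i^j,\qquad \pi'(1)=x_k\ot x^l\,C^k_l.
\]
Since $I^\sharp=\pi\,\ev$, the relation $R^{-1}=R-\om I$ gives
\begin{equation}
c_{V,W}\,c_{W,V}=1-\om\,\pi\,\ev'.
\label{skein}
\end{equation}

A {\em morphism} of words is a map obtained from identities, $\ev$, $\pi$
and the maps (\ref{ext}) by linear combinations, compositions and tensor
products. A linear map of words $f:X\to Y$ is {\em $R$-invariant} if
\begin{equation}
(1\ot f)\,c_{X,Z}=c_{Y,Z}\,(f\ot1),\qquad
(f\ot1)\,c_{Z,X}=c_{Z,Y}\,(1\ot f)
\label{nat}
\end{equation}
for both letters $Z$, and hence for all words $Z$. This property is
preserved by the three operations just listed and by inversion.

\begin{proposition}
\label{pro:cat}
All morphisms are $R$-invariant, the maps $c_{X,Y}$ have inverses which are
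morphisms, and $BC=CB=\nu I$.
\end{proposition}

\Proof Fix a word $Z$. Written in components, the first equation
(\ref{nat}) for $f=\ev$ and $f=\pi$ reads $c_{V,Z}^\sharp\,c_{W,Z}=1$ and
$c_{W,Z}\,c_{V,Z}^\sharp=1$. If $c_{Z,W}=h^\sharp$, the second one reads
$h\,c_{Z,V}=1$ and $c_{Z,V}\,h=1$. So these four equations amount to
\begin{equation}
c_{W,Z}=(c_{V,Z}^\sharp)^{-1},\qquad c_{Z,W}=(c_{Z,V}^{-1})^\sharp.
\label{dual}
\end{equation}
For $Z=V$ and $Z=W$ this holds by (\ref{ext}), because
$(R^{-1})^{\sharp\sharp}=S^{-1}$. Thus $\ev$ and $\pi$ are $R$-invariant,
and therefore (\ref{dual}) holds for all words.

Take now $f=R$ and $X=V\ot V$. For $Z=V$ equations (\ref{nat}) are the
Yang--Baxter equation. They say that $R$ commutes with the components of
$c_{V,X}$ and $c_{X,V}^{-1}$. By (\ref{dual}) these are also the components
of $c_{W,X}^{-1}$ and $c_{X,W}$, which gives (\ref{nat}) for $Z=W$. So $R$
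is $R$-invariant. By (\ref{mate}) and (\ref{ext}), so are all morphisms.

The inverses $R-\om$, $S-\om$ and $R^\sharp$ of three of the maps
(\ref{ext}) are morphisms. As $\ev'\pi=\Tr\,B$, relations (\ref{skein}) and
(\ref{nu}) show that $c_{V,W}$ has the inverse
$c_{W,V}(1+\om\nu^{-1}\pi\,\ev')$.

Finally, the invariance of $\pi$ and of $R$ gives, on the space $V$,
\[
1\ot\pi'=c_{W,V\ot V}(1\ot R)(\pi\ot1)=(R\ot1)\,c_{W,V\ot V}(\pi\ot1).
\]
Compose this with $(1\ot\ev)(R^{-1}\ot1)$. On the left we get
$\Tr_{(2)}(R_{12}^{-1}C_2)$, which is $\nu I$ by (\ref{trR}). On the right
we get $(1\ot\ev')(\pi'\ot1)=CB$. Since $\nu\ne0$, also $BC=\nu I$. \Qed

As objects of $\swv$ we take all finite direct sums of images of idempotent
morphisms of words, with the induced morphisms. They include the images
$V_\la\subset V^{\ot k}$ and $V^*_\la\subset W^{\ot k}$ of the primitive
idempotents of the Hecke algebra $H_k(q)$, whose generators $\sigma_i$ act
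by $R$ and $S$ respectively. So they include all the objects of
\cite{GPS}. By (\ref{nat}) the braiding restricts to these objects. The
pairs $(\ev,\pi)$ and $(\ev',\nu^{-1}\pi')$ make $W$ dual to $V$ on both
sides, and duals pass to tensor products, images of idempotents and sums.
This proves Claim 1 of Theorem \ref{main}.

The trace formula determines the other quantum dimensions by the usual
Markov trace argument. The following corollary is not used later.

\begin{corollary}
Let $r=m-n$, let $\la\vdash k\ge1$, and let $E^\la$ be the projector onto
$V_\la$ given by a primitive idempotent of $H_k(q)$. Denote by $s_\la$ the
Schur function and by $\la^*$ the conjugate partition. Then\footnote{In
\cite{GPS} the normalizing factor is $q^{2kr}$ and the sign $(-1)^k$ is
absent. The case $k=1$ shows that the factors have to be as stated here.}
\[
q^{kr}\,\Tr(C_1\cdots C_kE^\la)=
\begin{cases}
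s_\la(q^{r-1},q^{r-3},\dots,q^{1-r}),&r>0,\\
0,&r=0,\\
(-1)^ks_{\la^*}(q^{-r-1},q^{-r-3},\dots,q^{1+r}),&r<0.
\end{cases}
\]
\end{corollary}

\Proof The algebra $H_k(q)$ is spanned by the elements $x$ and
$x\sigma_{k-1}y$ with $x,y\in H_{k-1}(q)$. By (\ref{trR}), the operation
$\Tr_{(k)}(C_k\,\cdot\,)$ turns their images into those of $(\Tr\,C)\,x$ and
$xy$. By induction, the trace in question depends only on the idempotent,
$q$ and $\Tr\,C$, and it vanishes if $\Tr\,C=0$. For $r\ne0$ we may therefore
use any symmetry with the same $\Tr\,C$.

Let $R^\circ$ be the Drinfeld--Jimbo symmetry on $\K^{|r|}$. Its matrix $C$
is $C^\circ={\rm diag}(q^{1-2|r|},\dots,q^{-3},q^{-1})$. By the quantum
Schur--Weyl duality \cite{J}, its projectors satisfy
$\Tr(D^{\ot k}E^\la)=s_\la(D)$ for every diagonal matrix $D$. For $r>0$ we
use $R^\circ$. For $r<0$ we use $-(R^\circ)^{-1}$, whose matrix $C$ is
$-q^{2|r|}C^\circ$ by (\ref{trR}) and (\ref{nu}), and recall that the
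automorphism $\sigma_i\mapsto-\sigma_i^{-1}$ conjugates partitions. \Qed

The corollary covers the spaces $V_\la^*$ as well, since the transpose $S$
is skew-invertible and has the same bi-rank by (\ref{HP}).

\section{mREA: construction of the representations}
\label{sec:rep}

Any linear map $a:\g\ot U\to U$, $l_i^j\ot u\mapsto l_i^j\triangleright u$,
can be encoded by one operator
\[
L_U\in\End(W\ot U),\qquad L_U(x^j\ot u)=x^i\ot(l_i^j\triangleright u).
\]
We have $L_U=(1\ot a)(\pi\ot1)$ and $a=(\ev\ot1)(1\ot L_U)$. Hence $a$ is a
morphism iff $L_U$ is. From now on we omit identity factors when the
notation shows where an operator acts. If the two copies of $W$ in
$W\ot W\ot U$ are numbered from right to left, the operators $S$ and $L_U$
have the matrices $\bar R_{12}$ and $L_1$. Thus relations (\ref{mREA}) hold
in $U$ iff
\begin{equation}
L_U\ \hbox{ commutes with }\ \theta(L_U),\qquad\hbox{where }\
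\theta(X):=SXS-S.
\label{comm}
\end{equation}

Define morphisms $L_U$ for all words by
\begin{equation}
L_\K=0,\qquad L_V=\pi\,\ev',\qquad L_W=-S,\qquad
L_{U\ot U'}=L_U+c_{U,W}\,L_{U'}\,c_{W,U}.
\label{LU}
\end{equation}
There is no ambiguity: for letters $Z_p$, any bracketing of
$Z_1\ot\dots\ot Z_k$ leads to the sum $\sum_pc_{U_p,W}L_{Z_p}c_{W,U_p}$ with
$U_p=Z_1\ot\dots\ot Z_{p-1}$. The operators $L_V$ and $L_W$ encode exactly
the formulae (\ref{basic}). Note also that
\begin{equation}
1-\om L_U=c_{U,W}\,c_{W,U}.
\label{double}
\end{equation}
For letters this is (\ref{skein}) and $S^2=1+\om S$, and it passes to tensor
products by (\ref{LU}).

\begin{lemma}
\label{lem:nat}
Every morphism of words $f:U\to U'$ satisfies
$L_{U'}(1\ot f)=(1\ot f)L_U$.
\end{lemma}

\Proof For $q\ne1$ this is immediate from (\ref{double}) and (\ref{nat}).
The following argument works for all $q$.

The $R$-invariant maps with the stated property are closed under linear
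combinations, compositions, inversion and, by (\ref{LU}), tensor products.
By (\ref{mate}) and (\ref{ext}) it suffices to consider $S$, $\ev$ and $\pi$.

Write $S_1=S\ot1$ and $S_2=1\ot S$. Then $-L_{W\ot W}=S_1+S_2S_1S_2$ by the
Yang--Baxter equation. This commutes with $S_2$, because
$S_2^2S_1S_2-S_2S_1S_2^2=S_1S_2-S_2S_1$.

Next, (\ref{LU}) can be written as
\[
L_{V\ot W}=\pi\,\ev'\ot1-c_{V\ot W,W}\,(c_{W,V}\ot1),\qquad
L_{W\ot V}=-S_1+S_1(1\ot\pi\,\ev)\,c_{W,W\ot V}.
\]
Using (\ref{nat}) and $(1\ot\ev)(\pi\ot1)=1$, we get
\[
(1\ot\ev)L_{V\ot W}=\ev'\ot1-\ev'\ot1=0,\qquad
L_{W\ot V}(1\ot\pi)=-S_1(1\ot\pi)+S_1(1\ot\pi)=0.
\]
Since $L_\K=0$, this is the claim for $\ev$ and $\pi$. \Qed

\begin{proposition}
\label{pro:rep}
The operators {\rm(\ref{LU})} define equivariant representations of $\LL$
in all objects of $\swv$, and all morphisms intertwine them.
\end{proposition}

\Proof Apply Lemma \ref{lem:nat} to the morphism $f=L_U$ itself. It says
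that $L_U$ commutes with $L_{W\ot U}$. But
$L_{W\ot U}=-S+SL_US=\theta(L_U)$ by (\ref{LU}), so this is relation
(\ref{comm}). Hence every word is an equivariant module. By the same lemma
all morphisms are module maps. In particular, the images of idempotent
morphisms are submodules. \Qed

\section{The braided coproduct and tensor products of modules}
\label{sec:bi}

We first check that $\LL$ can be braided with other spaces. The action of
$\g$ on $T(\g)$ by left multiplication is encoded by the morphism
$\pi\ot1$. So the commutator in (\ref{comm}), restricted to
$W\ot W\ot\K$, is a morphism $W^{\ot2}\to W^{\ot2}\ot(\g\oplus\g^{\ot2})$.
Contracting it twice with $\ev$, we obtain a morphism
$V^{\ot2}\ot W^{\ot2}\to\g\oplus\g^{\ot2}$ whose image is the span of the
relations (\ref{mREA}). Thus the defining ideal of $\LL$ is a sum of images
of morphisms, and by (\ref{nat}) the braiding descends from $T(\g)$ to $\LL$.
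We keep the name morphism for maps induced by morphisms, degree by degree.
They still satisfy (\ref{nat}). In this sense the left regular module $\LL$
is equivariant.

Let $U$, $U'$ be any equivariant modules, with the actions $a$, $a'$
of $\LL$. Following \cite{M}, let $\LL\ot\LL$ act on $U\ot U'$ by
\begin{equation}
(a\ot a')(1\ot c_{\LL,U}\ot1).
\label{act}
\end{equation}
For $U=U'=\LL$ this is the definition of the braided product in
$\LL\ot\LL$. By (\ref{nat}), both ways of acting twice coincide with the map
which braids the first, third and fifth factors of
$(\LL\ot\LL)\ot(\LL\ot\LL)\ot(U\ot U')$ to the left and then applies the two
actions. So $\LL\ot\LL$ is an associative algebra and $U\ot U'$ is a module
over it.

In any associative algebra put $X*Y=X+Y-\om XY$. This operation is
associative and has the neutral element $0$. Formula (\ref{copr}) reads
$\Delta(L)=L'*L''$, where $L'=\|l_i^j\ot1\|$ and $L''=\|1\ot l_i^j\|$.

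\begin{lemma}
\label{lem:star}
Let $S,X,Y$ be elements of an associative algebra with $S^2=1+\om S$.
Suppose that $X$ commutes with $\theta(X)$ and $S^{-1}YS$, and that $Y$
commutes with $\theta(Y)$. Then $X*Y$ commutes with $\theta(X*Y)$.
\end{lemma}

\Proof From $1-\om\theta(X)=S(1-\om X)S$ and the same identity for $Y$ we
get
\[
\theta(X*Y)=\theta(X)*(S^{-1}YS)=(SXS^{-1})*\theta(Y).
\]
The middle expression commutes with $X$, and the last one commutes
with $Y$. \Qed

\begin{proposition}
\label{pro:bi}
Claim {\rm2} of Theorem {\rm\ref{main}} holds. For the modules of
Proposition {\rm\ref{pro:rep}}, the tensor product defined by $\Delta$ is
the one given by {\rm(\ref{LU})}.
\end{proposition}

\Proof The invariance of $\pi$ gives
$(1\ot c_{V,U})(\pi\ot1)=(c_{W,U}^{-1}\ot1)(1\ot\pi)$. Hence, under the
action (\ref{act}), the matrices $L'$ and $L''$ become the following
operators on $W\ot U\ot U'$:
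\[
X=L_U,\qquad Y=c_{W,U}^{-1}\,L_{U'}\,c_{W,U}.
\]
They satisfy (\ref{comm}), since $\LL\ot1$ and $1\ot\LL$ are subalgebras
isomorphic to $\LL$. On the space $W\ot W\ot U\ot U'$ put
$\gamma=c_{W,W\ot U}=c_{W,U}\,S$. Then
\[
X=\gamma^{-1}(L_U\ot1_{W\ot U'})\,\gamma,\qquad
S^{-1}YS=\gamma^{-1}(1_{W\ot U}\ot L_{U'})\,\gamma,
\]
the first equality being (\ref{nat}) for $f=L_U$. These two operators
commute, so $X*Y$ satisfies (\ref{comm}) by Lemma \ref{lem:star}. Taking
$U=U'=\LL$ and applying this relation to $1\ot1$, we see that $L'*L''$
satisfies (\ref{mREA}). Thus $\Delta$ extends to an algebra homomorphism.
So does $\varepsilon$, because (\ref{mREA}) has no constant term.

Both maps are morphisms, as $l_i^k\ot l_k^j=(1\ot\pi\ot1)(l_i^j)$ and the
products are morphisms. By (\ref{nat}), $\Delta\ot1$, $1\ot\Delta$,
$\varepsilon\ot1$ and $1\ot\varepsilon$ are then homomorphisms of braided
product algebras. It is therefore enough to verify the coassociativity and
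counit axioms on the generators. There they say that $*$ is associative and
that $0$ is its neutral element.

Finally, the action of $\LL$ on $U\ot U'$ through $\Delta$ is encoded by
\[
X*Y=L_U+(1-\om L_U)\,c_{W,U}^{-1}\,L_{U'}\,c_{W,U}.
\]
This is a morphism, so the action is equivariant. For the modules of
Proposition \ref{pro:rep} it equals $L_{U\ot U'}$ by (\ref{double}) and
(\ref{LU}). \Qed

Propositions \ref{pro:rep} and \ref{pro:bi} give Claims 2 and 3, and
Theorem \ref{main} is proved.

\end{document}
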